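\documentclass[11pt,a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}{Hypothesis}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cS}{\mathcal S}
\newcommand{\kk}{\mathbf k}
\begin{document}

\title{Full well-posedness of point vortex dynamics\\driven by a single Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Point vortices on the two-dimensional torus are considered under a noise of transport type. Collapse is known to disappear when the noise fields alone satisfy a bracket condition on the space of configurations, which is impossible for a single field. We prove that one Brownian motion is enough. If its stream function is any trigonometric polynomial with non-degenerate critical points, the dynamics is globally well posed for every number of vortices, all intensities and every initial configuration. The same holds for a generic smooth stream function.

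\bigskip
\noindent\textbf{MSC (2020):} 76B47 (Vortex flows); 60H10 (Stochastic ordinary differential equations); 60H50 (Regularization by noise)
\end{abstract}

\section{Introduction}

In the Lagrangian description of the 2D Euler equations, a vorticity $\sum_j\omega_j\delta_{x^j}$ concentrated at $n$ points evolves according to
\[
\frac{dx^j}{dt}=\sum_{l\ne j}\omega_lK(x^j-x^l),\qquad j=1,\dots,n,
\]
where $K$ is the Biot--Savart kernel. On the torus, solutions are global for almost every initial configuration \cite{DP,MP}. They are not global for all of them: the collapse of three vortices in the plane persists in external fields and on surfaces \cite{GP,DKK}.

Flandoli, Gubinelli and Priola \cite{FGP} studied the system associated with the Euler equations with transport noise,
\begin{equation}\label{SDE}
dx^j_t=\sum_{l\ne j}\omega_lK(x^j_t-x^l_t)\,dt+\sum_{k=1}^N\sigma_k(x^j_t)\circ d\beta^k_t ,
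\end{equation}
where the $\sigma_k$ are divergence free and the independent Brownian motions $\beta^k$ are common to all vortices. They proved global well-posedness for every initial configuration, provided that the fields $A_k=(\sigma_k(x^1),\dots,\sigma_k(x^n))$ and their brackets span $\R^{2n}$ outside the diagonals. They also showed that suitable generic families of more than $4n^2$ fields have this property. Luo and Saal \cite{LS} obtained an analogous result for the modified SQG equations.

Control theory shows that the bracket condition can be met with fewer fields. See Agrachev and Sarychev \cite{AS} for generic families, and Agrachev and Kazandjian \cite{AK} for a trigonometric field whose frequencies generate $\Z^2$, together with two translations. However, the condition always fails for $N=1$, because $A_1$ spans at most a line. To our knowledge, absence of collapse for all intensities and all configurations has not been proved for any single field.

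The purpose of this paper is to remove the bracket condition. We prove that (\ref{SDE}) is globally well posed, for all $n$, all intensities and \emph{all} initial configurations, as soon as one of the fields is $\nabla^\perp\psi$, with $\psi$ a trigonometric polynomial and a Morse function (Theorem~\ref{main}). The other fields may be absent, or arbitrary analytic ones. For instance, the cellular flow $\psi=\varepsilon\sin x_1\sin x_2$, driven by one Brownian motion, prevents every collapse, however small $\varepsilon\neq0$ is. We also prove the result for a generic smooth $\psi$ (Theorem~\ref{generic}). The number $N=1$ is of course optimal.

Such a noise moves each vortex along its own streamline, so the interaction itself has to spread the randomness. Even with its help H\"ormander's condition may fail, since symmetric configurations may remain symmetric. We therefore describe the invariant manifolds of the system. Continuing the flow of $\psi$ to complex times, we find that the residues of the kernel are constant vectors tangent to these manifolds. This forces each manifold to be either a product of planes, where the almost everywhere argument of \cite{DP,FGP} can be adapted, or so degenerate that collapse can be excluded directly.

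Let us mention some related ideas. The passage from almost every to every initial condition by absolute continuity is that of \cite{FGP}. Obstructions found at complex times are classical in the theory of non-integrability \cite{Z}. Our separation of Fourier modes is akin to the computation in \cite{AK}, and our treatment of mirror lines to that of boundaries in \cite{Don}. The interaction is also used to transmit a control or a noise in \cite{DG,Shi}, where the forcing acts on individual vortices.

\medskip
\noindent\textbf{Plan of the paper.} Section~\ref{sec:two} fixes the setting. Section~\ref{sec:main} states and proves the main result, and says what remains open. Section~\ref{sec:generic} deals with generic fields. The appendix collects the facts we need on hypoellipticity.

\section{Stochastic vortex dynamics}\label{sec:two}

\subsection{The equations}

Let $\Lambda=2\pi\Z^2$, $\T=\R^2/\Lambda$ and $\nabla^\perp=(\partial_2,-\partial_1)$. Positions are lifted to $\R^2$. We write $X=(x^1,\dots,x^n)$ and $x^{jl}=x^j-x^l$. Two vortices \emph{collide} if $x^{jl}\in\Lambda$, and $\Gamma$ is the set of configurations with a collision. Absorbing a constant in the intensities, we normalize the Green function $G$ so that $G+\log|x|$ is analytic near $0$. Then $K=\nabla^\perp G$ has singular part $K_0(x)=(-x_2,x_1)/|x|^2$.

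Let $B$ be the drift of (\ref{SDE}), with components $B^j$. There is a unique strong solution up to the time $\tau$ at which it leaves every compact subset of $\T^n\setminus\Gamma$. We set
\[
h(X)=P_X(\tau<\infty),
\]
and we have to prove that $h=0$.

Since $\sigma_k$ is smooth, $A_kG(x^{jl})$ and $A_k^2G(x^{jl})$ are bounded. By It\^o's formula, two vortices therefore cannot collide in finite time if $x^{jl}\cdot(B^j-B^l)=O(|x^{jl}|^2)$ along the path whenever they are close. This disposes of vortices of zero intensity. If the others do not collide, the criterion applies first to a passive vortex near an active one, since $x\cdot K_0(x)=0$, and then to two passive ones. \emph{From now on all $\omega_j\ne0$.}

\subsection{Leaves}

Suppose the $\sigma_k$ are analytic. By Nagano's theorem \cite{N}, through every $X\notin\Gamma$ there passes a connected analytic submanifold $V\subset\Gamma^c$ whose tangent spaces are spanned by the Lie algebra generated by $B,A_1,\dots,A_N$. We call it a \emph{leaf} through $X$; a small piece is all we need. We denote by $W\subset\C^{2n}$ the space of constant vectors which belong to the complexified tangent space of $V$ at every point. By analyticity, a constant vector tangent on a set of positive measure lies in $W$.

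\section{Main results and proofs}\label{sec:main}

\subsection{Regularization by one field}

\begin{hypothesis}\label{hyp}
\parbox{0pt}{}
\begin{enumerate}
\item The fields $\sigma_1,\dots,\sigma_N$, $N\ge1$, are periodic, real analytic and divergence free.
\item The Lie algebra they generate contains a field $\sigma=\nabla^\perp\psi$, where $\psi$ is a real trigonometric polynomial whose critical points are all non-degenerate.
\end{enumerate}
\end{hypothesis}

\begin{theorem}\label{main}
Under Hypothesis~\ref{hyp}, for every $n$, all $\omega_1,\dots,\omega_n\in\R$ and every $X_0\notin\Gamma$, equation (\ref{SDE}) has a unique global strong solution.
\end{theorem}

The hypothesis involves neither $n$ nor the intensities. For any finite set of frequencies not contained in a line, it holds with $N=1$ for almost every choice of the coefficients of $\psi$, by Sard's theorem.

\begin{remark}
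The theorem is false for smooth Morse functions. Let $N=1$ and let $\psi$ be linear on a small disc. A collapsing solution inside the disc (see \cite[Theorem 1.3 and Remark 1.4]{DKK}) is, with positive probability, merely translated by the noise until it collapses.

The natural conjecture is that every non-constant trigonometric polynomial prevents collapse. We do not prove this. For $\psi=\sin x_2$, a deterministic solution with all vortices on two rows $x_2=\pm y(t)$ is again only translated by the noise, and we do not know whether such a solution can collapse.
\end{remark}

We write $A=(\sigma(x^1),\dots,\sigma(x^n))$; this field is tangent to the leaves. The frequencies of $\psi$ span $\R^2$. Given $w\ne0$, \emph{adapted coordinates} are linear coordinates $(x,y)$ of determinant one with $\partial_x=w$. In these coordinates
\begin{equation}\label{adapted}
\psi=\sum_\lambda e^{i\lambda x}a_\lambda(y),
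\end{equation}
where the sum is finite and the $a_\lambda$ are exponential sums with real frequencies.

A \emph{rail} is a straight line on which $\psi$ is constant. The line $y=y_0$ is a rail if and only if $a_\lambda(y_0)=0$ for all $\lambda\ne0$. This requires two frequencies with the same $\lambda$. Hence rails have rational directions and are finitely many modulo $\Lambda$. Two non-parallel rails meet at a saddle, of which they are the separatrices.

Given a leaf $V$, we call the vortex $j$
\begin{itemize}
\item \emph{fixed} if $x^j$ is constant on $V$, in which case it is a zero of every $\sigma_k$;
\item \emph{straight} if it is not fixed and $x^j$ stays on a line, which is then a rail tangent to every $\sigma_k$; a straight vortex is \emph{uniform} if $\sigma$ is constant on its rail;
\item \emph{curved} otherwise.
\end{itemize}
The proof rests on two propositions.

\begin{proposition}\label{P1}
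If $w^l=0$ for all $w\in W$ and all curved $l$, then $B^l=0$ on $V$ for all curved $l$.
\end{proposition}

\begin{proposition}\label{P2}
If $w^l\ne0$ for some $w\in W$ and some curved $l$, then $h=0$ almost everywhere on $V$.
\end{proposition}

All that concerns straight vortices and mirrors below is vacuous when $\psi$ has no rail, as for $\psi=\cos x_1+2\cos x_2$.

\subsection{Residues of the interaction}

Let $z=x_1+ix_2$ and $z^*=x_1-ix_2$, seen as linear forms on $\C^2$, and let $\nu=(-i,1)/2$. Thus $z(\nu)=0$ and $z^*(\nu)=-i$. A real invertible matrix maps $\nu$ to a multiple of $\nu$ if and only if it is a direct similarity, and to a multiple of $\bar\nu$ if and only if it is an opposite one. With $\zeta$ the Weierstrass function of $\Lambda$,
\[
K_0=\frac{\nu}{z}+\frac{\bar\nu}{z^*},\qquad
K=\nu\Big(\zeta(z)-\frac{z^*}{4\pi}\Big)+\bar\nu\Big(\zeta(z^*)-\frac{z}{4\pi}\Big),
\]
and each bracket is periodic.

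Consider those \emph{pair functions} $z(x^{jl})$, $z^*(x^{jl})$ which are not constant on $V$. Two of them, $f$ and $g$, belong to the same \emph{class} if
\begin{equation}\label{rel}
g=af+b\quad\text{on }V,\qquad a\in\Q(i)\setminus\{0\},\quad b\in\Q\Lambda .
\end{equation}
Choosing one representative $f$ in each class and collecting terms, we obtain on $V$
\[
B=\sum_f\Phi_f(f)+\text{an affine function of }X .
\]
Here $\Phi_f:\C\to\C^{2n}$ is meromorphic with elliptic derivative, and its poles are simple and lie in a lattice contained in $\Q\Lambda$. Its residues, the \emph{residues of the class}, form a finite set of vectors.

If all the residues of a class lie in $W$, the contribution of this class to $B$ is constant modulo $W$. Indeed, modulo $W$ the function $\Phi_f$ is entire, hence affine, so the contribution is a real affine and doubly periodic function of $f$.

\begin{lemma}\label{sync}
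If $\sigma(x^j)=\sigma(x^l)$ on $V$ and $x^{jl}$ is not constant, then $j$ and $l$ are uniform.
\end{lemma}

\begin{proof}
Neither vortex is fixed, because the zeros of $\sigma$ are isolated. Both $x^{jl}$ and $c=\psi(x^j)-\psi(x^l)$ are first integrals of $A$ on $V$, and $dc=\nabla\psi(x^j)\cdot dx^{jl}$. Transport a tangent vector $v$ by the flow of $A$. Then $e=dx^{jl}(v)$ and $e\cdot\nabla\psi(x^j)=dc(v)$ are constant along the trajectory.

Suppose $dc\not\equiv0$. On an open set of trajectories, the common velocity of the two vortices then stays on a line. For one of the two vortices these trajectories fill an open subset of the plane. Hence $\det(\ddot x,\dddot x)$, an analytic function of the initial point of a solution of $\dot x=\sigma(x)$, vanishes identically. This is false near a maximum $p$, where it equals $\det(J^2\eta,J^3\eta)+O(|\eta|^3)$ with $J=D\sigma(p)$ and $\eta=x-p$.

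So $dc=0$, the velocity stays parallel to $e$, and $j,l$ lie on parallel rails. On these rails $\sigma$ is invariant under a continuum of translations, hence constant.
\end{proof}

Fix $X\in V$ outside a null set, so that the following holds. A relation (\ref{rel}), or an equality $\sigma(x^j)=\sigma(x^l)$, holds at $X$ only if it holds on $V$. A residue tangent to $V$ at $X$ lies in $W$. Only fixed vortices are at zeros of $\sigma$, and no curved vortex is on a rail. Let $X(s)$ be the trajectory of $A$ through $X$.

If $j$ is not fixed, $(e^{ix^j_1(s)},e^{ix^j_2(s)})$ lies on an irreducible component of the algebraic curve $\{\psi=\mathrm{const}\}\subset(\C^*)^2$. Let $C_j$ be the compact Riemann surface of this component. Its \emph{punctures} are the zeros and poles of these two functions. Time is a meromorphic form $dt_j$ on $C_j$, with $dx^j=\sigma(x^j)dt_j$, and $dx^j$ has simple poles at the punctures.

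If all punctures are poles of $dt_j$, then $\sigma(x^j)$ is holomorphic on $C_j$, hence constant, and $j$ is uniform. For uniform $j$, the form $dt_j$ has poles at both punctures and no zero. For every other non-fixed $j$ we choose a puncture $p_j$ which is not a pole of $dt_j$.

Let $C_j^\circ$ be $C_j$ minus the poles of $dt_j$; it is complete for the metric $|dt_j|$. Near any point of $\prod_jC_j^\circ$, let $t_j$ be the primitives vanishing at that point. Each is a power of a local coordinate, so the set where all $t_j$ are equal is a curve with finitely many branches. Continuing our trajectory through such branches, we get a connected Riemann surface $\cS$, whose points are branches. It carries maps $\pi_j:\cS\to C_j^\circ$ and the form $ds=\pi_j^*dt_j$.

The surface $\cS$ is complete for $|ds|$. Indeed, a path of finite length converges in the product, and near its limit it lies in one of the branches just described. Consequently piecewise geodesic paths lift through $\pi_j$, and $\pi_j$ is onto. Moreover,
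\begin{equation}\label{proper}
\text{if one fibre of $\pi_j$ is finite, then $\pi_j$ is proper,}
\end{equation}
because the preimage of a compact set is closed and at bounded distance from that fibre.

Let $q$ be a point of $\cS$, or the centre of a punctured disc in $\cS$ to which all maps $\pi_j$ extend holomorphically with values in $C_j$. Let $\mu^j(q)\in\Z^2$ be the orders at $q$ of $e^{ix_1^j}$ and $e^{ix_2^j}$, with $\mu^j=0$ for fixed $j$.

\begin{lemma}\label{res}
If $\mu^j(q)\ne\mu^l(q)$, the residues of the classes of $z(x^{jl})$ and $z^*(x^{jl})$ lie in $W$.
\end{lemma}

\begin{proof}
Let $\xi$ be a covector annihilating $T_XV$. Transport its components by $\dot\xi_m=-D\sigma(x^m)^T\xi_m$, except those of the fixed vortices, which we keep constant. Then $\xi(s)$ annihilates $T_{X(s)}V$, so $\xi\cdot B=0$. Continue this identity analytically along $\cS$ to a punctured neighbourhood of $q$, with local coordinate $e^v$, $\operatorname{Re}v\ll0$. There every pair function has the form
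\[
f=\mu_fv+k_f(e^v),\qquad \mu_f\in\Z[i],\quad k_f\text{ holomorphic at }0 .
\]
We claim that
\begin{equation}\label{tame}
\xi=\xi'(e^v)+v\,\xi''(e^v),\qquad \xi',\xi''\text{ meromorphic at }0 .
\end{equation}
For non-fixed $m$, choose a meromorphic covector $\Theta$ on $C_m$ with $\Theta\cdot\sigma=1$. Since $c=\xi_m\cdot\sigma$ is constant, $\xi_m=c\Theta+Q\nabla\psi$ for some function $Q$. As $\nabla\psi$ solves the same equation as $\xi_m$, the form $dQ$ is meromorphic on $C_m$. This proves (\ref{tame}).

Let $f$ be one of the two functions in the statement, so $\mu_f\ne0$. Let $\rho$ be the residue of $\Phi_f$ at a pole $b$. Choose a period $\gamma$ of $\Phi_f'$ with $\gamma/\mu_f<0$. For large integers $M$ the equation $f(v)=b+M\gamma$ has a solution $v_M=M\gamma/\mu_f+O(1)$.

Suppose that infinitely many $v_M$ are poles of $\Phi_g(g)$ for another class. Then $g-(\mu_g/\mu_f)f$ is a holomorphic function of $e^v$ near $0$, and its values at these points lie in a fixed lattice contained in $\Q\Lambda$. It is therefore a constant in $\Q\Lambda$. If $\mu_g=0$, then $g$ is constant along the trajectory and its term has no pole. If $\mu_g\ne0$, a relation (\ref{rel}) holds at $X$, hence on $V$. Both are contradictions.

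So for large $M$ only $\Phi_f(f)$ has a pole at $v_M$, and $\xi(v_M)\cdot\rho=0$. A non-zero scalar function of the form (\ref{tame}) is asymptotic along $v_M$ to $ce^{dv}$ or $cve^{dv}$ with $c\ne0$. Hence $\xi\cdot\rho\equiv0$. Returning to $s=0$, we see that $\rho$ is tangent to $V$ at $X$, so $\rho\in W$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P1}]
Let $l$ be curved and $j\ne l$ not fixed. Suppose that at some $q\in\cS$ exactly one of $\pi_l(q)$, $\pi_j(q)$ is a puncture. By Lemma~\ref{res}, the residue at $0$ of the class of $f=z(x^{lj})$ lies in $W$, so its $l$-th component vanishes. The coefficient of $\nu$ in this component is $\omega_j+\sum_m\omega_m/a_m$, summed over the $m\ne j$ with $z(x^{lm})=a_mf+b_m$ and $b_m\in\Lambda$. So there is such an $m$, and $a=a_m\ne1$ because $j$ and $m$ do not collide. Letting $a$ act as a rational similarity, we have on $V$
\begin{equation}\label{three}
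x^m=(1-a)x^l+ax^j+\mathrm{const},\qquad a\ne0,1 .
\end{equation}

At every such $q$, (\ref{three}) shows that $\pi_m(q)$ is a puncture too. The two vortices which are at punctures follow one of finitely many branches. By (\ref{three}), this branch determines a fixed power of the exponentials of the third vortex. So the third vortex has only finitely many possible positions.

It follows that every $\pi_j$ takes finitely many values on $\pi_l^{-1}(p_l)$. This fibre is thus finite, and $\pi_l$ is proper by (\ref{proper}). In the same way, for non-uniform $j$, the map $\pi_l$ takes finitely many values on $\pi_j^{-1}(p_j)$, so $\pi_j$ is proper.

The map $\pi_l$ ramifies only where $ds$ vanishes, and this happens only above a zero of some $dt_j$. So there are finitely many ramification points, and $\cS$ is a compact Riemann surface $\bar\cS$ minus a finite set. For non-uniform $j$, the map $\pi_j$ has finite fibres and extends to $\bar\cS$ by Picard's theorem. For uniform $j$, (\ref{three}) holds with $m$ non-uniform (take $q$ above $p_l$), so $\pi_j$ extends as well.

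If $\sigma(x^j)\ne\sigma(x^m)$ at $X$, one of $e^{ix_1^{jm}}$, $e^{ix_2^{jm}}$ is a non-constant meromorphic function on $\bar\cS$. It has a zero, where Lemma~\ref{res} applies. By Lemma~\ref{sync}, all classes therefore have their residues in $W$, except possibly those made of pairs of uniform vortices.

If no vortex is uniform, $B$ is constant modulo $W$. This constant is tangent to $V$, so $B\in W$ and $B^l=0$.

If some $j$ is uniform, we still get that $B^l$ is constant. Suppose $B^l\neq0$. Since $l$ is curved, $\psi(x^l)$ is then not constant on $V$. So $x^l$ meets an open family of closed streamlines of $\T$; let $P$ be their period. By (\ref{three}), $\sigma(x^m(s))$ is non-constant and $P$-periodic. Hence $x^m(s)$ does not tend to a critical point, and it is periodic on $\T$ with a period commensurable with $P$. Now (\ref{three}) gives $P\,a\sigma(x^j)\in\Q\Lambda$. Thus $P$ takes countably many values, and by analyticity it is constant on a maximal annulus of closed streamlines. But on a torus such an annulus has a saddle on its boundary, where $P\to\infty$. Hence $B^l=0$.
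\end{proof}

\subsection{Blocks}

Let $w,w'\ne0$. A \emph{symmetry from $w$ to $w'$} is an analytic diffeomorphism $g$ of $\R^2$ such that
\[
Dg\,\sigma=\sigma\circ g,\qquad g(u+tw)=g(u)+tw'.
\]

\begin{lemma}\label{sym}
A local analytic diffeomorphism with these two properties extends to a symmetry. Every symmetry has constant Jacobian $\kappa=\pm1$, and:
\begin{enumerate}
\item[(a)] two symmetries with the same $w,w',\kappa$ which agree at one point are equal;
\item[(b)] if $w'$ is parallel to $w$, then $w'=\pm w$;
\item[(c)] if $g$ is affine, its linear part has finite order;
\item[(d)] $g$ induces a map $\R^2/\Lambda'\to\T$ for a sublattice $\Lambda'$ of finite index.
\end{enumerate}
\end{lemma}

\begin{proof}
In coordinates adapted to $w$ and $w'$, $g(x,y)=(x+\varphi(y),\chi(y))$. The Jacobian $\chi'(y)$ is invariant under the flow of $\sigma$, which does not preserve $y$. So it is a constant $\kappa$, and $\psi\circ g=\kappa\psi+\mathrm{const}$. Denoting by $\tilde a_\lambda$ the coefficients (\ref{adapted}) for $w'$, we get
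\begin{equation}\label{phi}
e^{i\lambda\varphi(y)}\,\tilde a_\lambda(\kappa y+c)=\kappa\, a_\lambda(y),\qquad\lambda\ne0 .
\end{equation}
For some $\lambda\neq0$, this makes $e^{i\lambda\varphi}$ meromorphic on $\C$. It has modulus one on an interval, hence on $\R$, so $\varphi$ extends analytically to $\R$. Comparing the oscillations of $\psi\circ g$ and $\psi$ gives $|\kappa|=1$.

For (a), composition reduces us to $g=(x+\varphi(y),y)$ with a fixed point, and (\ref{phi}) gives $\varphi=0$. For (b), the largest $\lambda$ is the same for $w$ and $w'$. For (c), the transpose of the linear part permutes the frequencies of $\psi$. For (d), the symmetries $g(\cdot+\gamma)$, $\gamma\in\Lambda$, send a given critical point to critical points. By (a), they are finitely many modulo $\Lambda$.
\end{proof}

A \emph{block} is a set $I$ of vortices, with a base $j\in I$, such that near some point $V$ is a product
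\[
\{x^l=g_l(u),\ l\in I\}\times V'.
\]
Here $u=x^j$ ranges over an open set, $V'$ carries the other vortices, and $g_l$ is a symmetry from $w^j$ to $w^l$.

\begin{lemma}\label{block}
Under the assumption of Proposition~\ref{P2} there is a block.
\end{lemma}

\begin{proof}
Choose a real $w\in W$ with a non-zero curved component and with minimal support $I$. For $l\in I$ use coordinates $(x_l,y_l)$ adapted to $w^l$.

Call an $n$-tuple $F=(F_l)$ of complex functions on the plane \emph{admissible} if $(\nabla^\perp F_l(x^l))_l$ is tangent to $V$. Admissible tuples are closed under the componentwise Poisson bracket $\{F,F'\}=F_xF'_y-F_yF'_x$. Translation by $tw$ preserves $V$ locally, so $A(X+tw)\in T_XV$. Separating the frequencies in $t$, we find admissible tuples $\psi_\lambda$ with components $e^{i\lambda x}a_{l,\lambda}(y)$ for $l\in I$. For $\lambda\ne0$ their components outside $I$ are zero.

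Suppose that $F,F'$ are admissible, with $\{F_l,F'_l\}=\theta_lF'_l$ and $\{F_l,\theta_l\}=0$ for all $l$. Then $P(\theta)F'$ is admissible for every polynomial $P$. Given $j$, let
\[
I'=\{l:\theta_l(x^l)=\theta_j(x^j)\text{ on }V\}.
\]
Hermite interpolation at a generic point of $V$ shows that
\begin{equation}\label{mult}
(\nabla^\perp F'_l)_{l\in I'}\quad\text{and}\quad(F'_l\nabla^\perp\theta_l)_{l\in I'},\quad\text{extended by zero, are tangent to }V .
\end{equation}
Differentiating $\theta_l=\theta_j$ along the first field, we see that $\{F'_l,\theta_l\}$ is, on $V$, independent of $l\in I'$.

Let $F$ range over $\psi_0$ and the tuples $\{\psi_\lambda,\psi_{-\lambda}\}$, whose components in $I$ are $i\lambda(|a_{l,\lambda}|^2)'$. For $l\in I$, $F_l$ is a bounded function of $y$ alone.

\emph{Case 1: $F_j$ is not constant for one such $F$ and some curved $j\in I$.} Take $F'=\psi_\lambda$ with $\lambda\ne0$ and $a_{j,\lambda}\ne0$. Then $\theta_l=-i\lambda\partial_yF_l$ on $I$, and we put $\theta_l=0$ outside $I$. The common value $i\lambda F'_l\partial_y\theta_l$ of $\{F'_l,\theta_l\}$ is not identically zero on $V$, because $y_j$ is not constant. So $I'\subset I$, and the second field in (\ref{mult}) is a non-zero multiple of the restriction of $w$ to $I'$. By minimality, $I'=I$.

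Near a point where the common value is not zero, $\theta_l=\theta_j$ makes $y_l$ a locally invertible function of $y_j$. The equality of the brackets then makes $x_l-x_j$ a function of $y_j$. Finally, $w$ and the real and imaginary parts of $\nabla^\perp F'$ are supported in $I$ and span $\R^2$ at $j$.

\emph{Case 2: otherwise.} For curved $l\in I$, the function $a_{l,0}$ is constant and each $|a_{l,\lambda}|$ is constant. So each $\psi_{\lambda}$, $\lambda\ne0$, has at $l$ at most one Fourier mode.

We first discard the straight vortices of $I$. Apply (\ref{mult}) to $F=\{\psi_\lambda,\psi_{-\lambda}\}$ and $F'=\psi_\lambda$, with $j\in I$ curved, so that $\theta_j=0$. At a straight $l\in I$ we have $a_{l,\lambda}(y_l)=0$ and $\theta_l=2\lambda^2|a'_{l,\lambda}(y_l)|^2$. So $\nabla^\perp F'_l=0$ on $V$ if $l\in I'$. Hence $\psi_\lambda$ remains admissible when its straight components are replaced by zero.

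Take two of these tuples, $F_l=c_le^{i\kk_l\cdot x}$ and $F'_l=c'_le^{i\kk'_l\cdot x}$, with $c_jc_j'\ne0$ and $\kk_j,\kk'_j$ independent. Put $d_l=-\det(\kk_l,\kk'_l)$ and $\theta_l=d_lF_l$, or $\theta_l=0$ if $c_lc_l'=0$. On $I'\subset I$, both $d_lF_l$ and $d_lF'_l$ are independent of $l$. So $x^l$ is an invertible affine function of $x^j$. The fields (\ref{mult}) are multiples of the constant vectors $(\kk_l'^\perp/d_l)_{l\in I'}$ and $(\kk_l^\perp/d_l)_{l\in I'}$, which span $\R^2$ at $j$. By minimality, $I'=I$.

In both cases $V$ is locally a product of the required form. Since $A$ and $w$ are tangent to it, Lemma~\ref{sym} shows that the $g_l$ are symmetries.
\end{proof}

For a block, tangency gives
\begin{equation}\label{tang}
B^l=Dg_l(u)B^j,\qquad\sigma_k\circ g_l=Dg_l\,\sigma_k\quad(l\in I),\qquad(B^m)_{m\notin I}\in TV'.
\end{equation}
The components of $B$ are meromorphic in $u$. So (\ref{tang}) holds for all $u\in\R^2$ outside collisions, the other vortices being kept at any point of $V'$.

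\subsection{Structure of collisions}

\begin{lemma}\label{mirror}
Let two vortices $l,m$ of a block collide at $u=u_0$. Either $Dg_l-Dg_m$ is invertible at $u_0$ and $\sigma(u_0)=0$, or they collide for all $u$ on a rail through $u_0$, called a \emph{mirror}. Along a mirror the whole block splits into colliding pairs $(l,m)$. For each pair, $\omega_l=-\omega_m$ and $Dg_lDg_m^{-1}$ is an orthogonal reflection.
\end{lemma}

\begin{proof}
Up to a lattice translation, $g=g_l\circ g_m^{-1}$ fixes $p=g_m(u_0)$, and $g$ is not the identity. If $\sigma(p)\ne0$, then $Dg(p)$ has the eigenvalue $1$. So it suffices to treat the case where $1$ is an eigenvalue. By Lemma~\ref{sym}(a), $Dg(p)\ne\mathrm{Id}$.

Then $g$ fixes an arc through $p$ pointwise. If $\sigma(p)\ne0$, this is the streamline. If $\sigma(p)=0$, the matrix $D\sigma(p)$ commutes with $Dg(p)$ and preserves the eigenline, so $p$ is a saddle. On the corresponding separatrix, $g$ commutes with the flow and has multiplier one, so it is the identity.

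Suppose $g$ had Jacobian $1$. Then $w^l-w^m$ would be tangent to the arc, and non-zero by Lemma~\ref{sym}(a). So the arc would be straight and transversal to $w^m$, and $g$ would be affine and unipotent, contradicting Lemma~\ref{sym}(c). Thus the Jacobian is $-1$. In particular, no third vortex of the block collides with $l$ and $m$ along the arc, since two of the three would be related by a map of Jacobian $1$.

Approach a generic point of the arc transversally. Then $x^{ml}$ is asymptotically parallel to the eigenvector $v$ of $Dg$ for $-1$, and
\[
B^m=\omega_lK_0(x^{ml})+O(1),\qquad B^l=-\omega_mK_0(x^{ml})+O(1).
\]
By (\ref{tang}), $v^\perp$ is an eigenvector of $Dg$ with eigenvalue $-\omega_m/\omega_l$. So this eigenvalue is $1$, and $Dg$ is the orthogonal reflection in the tangent to the arc. As it maps $w^m$ to $w^l$, it is constant, and the arc is straight.

Finally, $B^m$ is unbounded along the arc. By (\ref{tang}), so is the velocity of every vortex of the block, which therefore has a partner there. Applying this to the base vortex shows that the arc is straight in the variable $u$ as well. By analyticity the collision persists along the whole line.
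\end{proof}

\begin{lemma}\label{others}
Suppose there is a block. Then the non-fixed vortices split into blocks $I_1,\dots,I_r$, and $V$ is locally their product. If $r\ge2$, all $g_l$ are isometries and $\omega_l\det Dg_l$ is constant in each block.
\end{lemma}

\begin{proof}
Let $I$ be a block with base $j$, and let $m\notin I$ be not fixed. Let $u=x^m+\varepsilon\eta$ with $\varepsilon\to0$. We compare the terms of order $1/\varepsilon$ in (\ref{tang}), using $K_0(T\eta)=(\det T)\,TK_0(\eta)$ for orthogonal $T$.

Suppose first that $x^m$ is confined to a mirror, and take it at a generic point of the mirror. Let $l$ be the partner of $j$ and $R$ the reflection. The mutual terms of $j$ and $l$ satisfy (\ref{tang}) at this order. The terms due to $m$ then give $K_0(R\eta)=RK_0(\eta)$, which is false.

So, at almost every point of $V'$, there is no collision inside $I$ for $u=x^m$. The component $B^j$ is singular there. Hence each $l\in I$ collides with a vortex $m(l)\notin I$, and
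\[
\omega_{m(l)}K_0(T_l\eta)=\omega_mT_lK_0(\eta),\qquad T_l=Dg_l(x^m).
\]
Thus $T_l$ preserves orthogonality and has determinant $\pm1$. So it is orthogonal, and $\omega_{m(l)}=\omega_m\det T_l$.

The singular part of $(B^{m'})_{m'\notin I}$ has components $-\omega_lK_0(T_l\eta)$ at the $m(l)$ and zero elsewhere, and it is tangent to $V'$. In particular $x^m$ ranges over an open set. So $Dg_l$ is orthogonal on an open set, and $g_l$ is an isometry. One of the countably many relations $x^{m'}=g_l(x^m)+\gamma$, $\gamma\in\Lambda$, holds on a set of positive measure, hence on $V$. The tangent vectors just found show that $\{m(l):l\in I\}$ is a block.

Two blocks are equal or disjoint, because each moves independently of the remaining vortices and is determined by any of its members. Exchanging the roles of two blocks gives the assertion on the intensities of $I$.
\end{proof}

\begin{lemma}\label{point}
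Let $r=1$, and let $u_0$ lie on no mirror. Then, near $u_0$, $B^j=cK_0(u-u_0)+{}$an analytic field, for some $c\in\R$.
\end{lemma}

\begin{proof}
We may assume that $j$ collides with other vortices at $u_0$, which is then a critical point. For the members $l$ of this cluster let $T_l=Dg_l(u_0)$, so $T_j=\mathrm{Id}$. For a fixed member put $T_l=0$ and $w^l=0$. The differences $T_l-T_m$ are invertible. All $T_l$ commute with $J=D\sigma(u_0)$, so they lie in the two-dimensional algebra $\mathcal A=\R[J]$.

\emph{Case 1: all $g_l$, $l\in I$, are affine.} The singular parts $S_l=\sum_{m\neq l}\omega_mK_0((T_l-T_m)\eta)$, with $\eta=u-u_0$, satisfy $S_l=T_lS_j$. A non-zero $T_l\neq\mathrm{Id}$ has finite order and no eigenvalue $1$, so $\det T_l=1$. If all $T_l$ are scalar, we are done.

Otherwise, fix a non-scalar $T_l$. Then $\mathcal A\simeq\C$, and the non-zero $T_m$ lie on the ellipse $\det=1$. No third $T_m$ lies on the line through $\mathrm{Id}$ and $T_l$. Suppose $\mathcal A$ were not the algebra of direct similarities. Then its non-scalar elements would not be similarities. So on the complex line $(\mathrm{Id}-T_l)\eta\in\C\nu$, only the mutual terms of $j$ and $l$ in $S_j$ and $S_l$ would have a pole. Both residues are parallel to $\nu$, so $T_l\nu\in\C\nu$, a contradiction.

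Hence the $T_l$ are complex numbers $a_l$ of modulus $1$ or $0$. The identity $S_l=T_lS_j$ says that
\[
c=\sum_{m\ne l}\frac{\omega_ma_l}{a_l-a_m}
\]
is the same for all moving $l$. For $|a_m|=1$, the fraction $a_l/(a_l-a_m)$ has real part $1/2$ and an imaginary part antisymmetric in $(l,m)$. The real parts show that the moving vortices have equal intensities. Summing the imaginary parts over $l$ then shows that $c$ is real. So $S_j=cK_0(\eta)$.

\emph{Case 2: some $g_l$ is not affine.} We show that $B^j$ is analytic at $u_0$. Complexify the adapted coordinates $u=(x,y)$. Near $u_0$ the poles of $B$ lie on finitely many curves $D=\{x=x_D(y)\}$. Indeed $\partial_xz(x^{lm})=z(w^l-w^m)\ne0$ for colliding pairs, and likewise for $z^*$. The residue of $B$ in the variable $x$ along $D$ is a \emph{constant} vector $\rho$, with
\[
\rho^l=c_l\nu+c_l^*\bar\nu,\qquad c_l=\sum_m\frac{\omega_m}{z(w^l-w^m)} .
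\]
The sum is over the $m\neq l$ with $z(x^{lm})\in\Lambda$ on $D$, and $c_l^*$ is defined in the same way with $z^*$. By (\ref{tang}), $\rho^l=Dg_l(y)\rho^j$ for all $y$. For a non-affine $g_l=(x+\varphi(y),\pm y+c)$ this forces $\rho^j$ to be parallel to $w^j$. So $\rho=\varrho w$ with $\varrho\in\C$, and $c_l=i\varrho z^*(w^l)$.

Suppose $\varrho\ne0$. Let $Z$ be the set of $l$, including $j$, with $z(x^{jl})\in\Lambda$ on $D$, and define $Z^*$ with $z^*$. Both contain other vortices than $j$, since $c_j,c_j^*\ne0$. If $v$ is tangent to $D$ at $u_0$, then $(\mathrm{Id}-T_l)v$ is parallel to $\nu$ for $l\in Z$ and to $\bar\nu$ for $l\in Z^*$. Hence $Z\cap Z^*=\{j\}$, and $\mathcal A$ contains an opposite similarity. The only direct similarities in $\mathcal A$ are then scalars.

So the matrices $\mathrm{Id}-T_l$, $l\in Z$, are real multiples of one of them, and the vectors $w^l-w^m=(T_l-T_m)w^j$, $l,m\in Z$, are parallel. The $c_l$, $l\in Z$, are therefore real multiples of $c_j$, which means that these $w^l$ are parallel to $w^j$. Since $\sum_Z\omega_lc_l=0$, some $l\in Z\setminus\{j\}$ has $w^l\ne0$. By Lemma~\ref{sym}(b), $w^l=-w^j$, and $\det T_l=1$ because $1$ is not an eigenvalue of $T_l$. The same argument gives an $l'\in Z^*\setminus\{j\}$ with these two properties. By Lemma~\ref{sym}(a), $l=l'$, a contradiction.

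Thus all the residues vanish, and $B^j$ is holomorphic near $u_0$ by Hartogs' theorem.
\end{proof}

\subsection{Well-posedness for almost every point of a leaf}

\begin{proof}[Proof of Proposition~\ref{P2}]
By Lemmas~\ref{block} and~\ref{others} and analyticity, $V$ is open in the manifold obtained by letting the base points $u_1,\dots,u_r$ of the blocks range over the plane. By (\ref{tang}) this manifold is invariant. On it, (\ref{SDE}) becomes an equation on the compact torus $(\R^2/\Lambda')^r$, with noise fields $\sigma_k(u_\alpha)$.

Up to $\tau$, its solutions form a stochastic flow of local diffeomorphisms \cite[Chapter~4]{K}, whose Jacobian is the exponential of the time integral of the divergence of the drift. As long as this divergence is bounded, the image of Lebesgue measure at time $t$ has density at most $e^{Ct}$. Fubini's theorem and It\^o's formula then give the following criterion.

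\smallskip
\noindent$(*)$ \emph{If $BY$ is integrable and $A_kY$, $A_k^2Y$ are bounded, then, for almost every initial point, $Y(X_t)$ is almost surely bounded on $[0,\tau)$ when $\tau<\infty$.}
\smallskip

We use three kinds of functions $Y$. Let $E_\alpha$ be the sum of $\omega_l\omega_mG(x^{lm})$ over the pairs formed from $I_\alpha$ and the fixed vortices. Let $E_{\alpha\alpha'}$ be the same sum over $I_\alpha\times I_{\alpha'}$. The collision points $p$ of $E_\alpha$ which lie on no mirror are finitely many. Let $U_\alpha$ be a sum of cut-offs of $-\log|u_\alpha-p|$ around them, supported away from the mirrors.

At such a point $\sigma_k(p)=0$. For a collision inside the block this follows from $(Dg_l-Dg_m)\sigma_k(p)=0$, and for a collision with a fixed vortex it follows directly from (\ref{tang}). So all these functions have bounded $A_kY$ and $A_k^2Y$.

\emph{The function $E_\alpha$ tends to $-\infty$ at the mirrors.} Let $u_0$ lie on one or two mirrors, let $d_1$ (and $d_2$) be the distances to them, and put $S=\frac12\sum_{I_\alpha}\omega_l^2$. By Lemma~\ref{mirror}, the distance of a pair colliding at $u_0$ is comparable to $d_1$, to $d_2$ or to $|u-u_0|$. The sum of $\omega_l\omega_m$ over the pairs of one mirror is $-S$. The sum over all pairs colliding at $u_0$ is also $-S$, because the moving part of each cluster has total intensity zero. Hence, up to bounded terms,
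\[
E_\alpha=S\log d_1\qquad\text{or}\qquad E_\alpha=S\log\frac{d_1d_2}{|u-u_0|},
\]
which proves the claim.

\emph{The case $r=1$.} Here $E_1$ is the Hamiltonian, so $BE_1=0$ and $E_1$ stays bounded in finite time. We may therefore stop the process when $E_1$ reaches a large negative level, which keeps it away from the mirrors. There, by Lemma~\ref{point}, the divergence is bounded and $BU_1=O(1/|u-p|)$ is integrable. By $(*)$ the points $p$ are not approached either, so $\tau=\infty$.

\emph{The case $r\ge2$.} Let $F_{\alpha'}(u)=\sum_{m\in I_{\alpha'}}\omega_mK(u-x^m)$. It has mean zero in $u_{\alpha'}$. Averaging (\ref{tang}) over the other blocks shows that the first identity holds separately for each $F_{\alpha'}$ and for the remaining terms. By Lemma~\ref{others}, $\gamma_\alpha=\sum_{I_\alpha}\omega_l\det Dg_l\ne0$. The chain rule now shows that the drift of $u_\alpha$ is
\[
\gamma_\alpha^{-1}\nabla_\alpha^\perp E_\alpha+\sum_{\alpha'\ne\alpha}F_{\alpha'}(u_\alpha),\qquad F_{\alpha'}(u_\alpha)=\gamma_\alpha^{-1}\nabla^\perp_\alpha E_{\alpha\alpha'} .
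\]
It is divergence free. Since the $g_l$ are isometries, $E_\alpha$ is locally an analytic function plus multiples of $\log|u-p|$ and of $\log d$, where $d$ is the distance to a mirror.

On a mirror $F_{\alpha'}=RF_{\alpha'}$, so the normal component of $F_{\alpha'}$ vanishes. Since $\|K(\cdot+\eta)-K\|_{L^1}\le C|\eta||\log|\eta||$ for small $\eta$, this normal component has norm $O(d|\log d|)$ in $L^1(du_{\alpha'})$. The whole of $F_{\alpha'}$ is bounded in $L^1(du_{\alpha'})$. Hence $F_{\alpha'}\cdot\nabla E_\alpha$ is integrable. So are $F_{\alpha'}\cdot\nabla U_\alpha$, $\nabla^\perp E_\alpha\cdot\nabla U_\alpha$ and $|F_{\alpha'}||F_{\alpha''}|$ for $\alpha'\ne\alpha''$.

As $\nabla^\perp Y\cdot\nabla Y=0$, these expressions control all the terms of $BE_\alpha$, $BU_\alpha$ and $BE_{\alpha\alpha'}$. So $(*)$ applies to all these functions. The bounds on $E_\alpha$ and $U_\alpha$ keep each block away from its own collisions and from the fixed vortices. The bounds on $E_{\alpha\alpha'}$ then keep different blocks apart. Thus $\tau=\infty$.
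\end{proof}

\subsection{Well-posedness for every initial condition}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose $h\not\equiv0$. Among the points with $h(X_0)>0$, choose one whose leaf $V$ has an affine hull of minimal dimension. By Proposition~\ref{P2} and Lemma~\ref{hypo}, the assumption of Proposition~\ref{P1} holds. By Lemma~\ref{persist}, up to time $\tau$ the fixed vortices stay fixed, the straight ones stay on their rails, and $B^l=0$ for the curved ones.

The curved and the fixed vortices are thus transported by the flow of diffeomorphisms of $\T$ generated by the noise. This flow preserves the rails of the straight vortices. No curved vortex starts on such a rail, since it would remain on it throughout $V$. So in finite time the curved vortices stay away from all the others.

For rational $t$, almost surely on $\{t<\tau<\infty\}$, the Markov property gives $h(X_t)>0$. By Lemma~\ref{persist} and minimality, the leaf $V_t$ through $X_t$ then has the same affine hull as $V$. In particular it has the same classes and the same residues.

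\emph{Step 1: straight vortices on different rails stay apart.} Suppose not. Along a sequence of rational times $t\uparrow\tau<\infty$, all vortices converge in $\T$, and two straight ones $j,l$ tend to a crossing $p$ of their rails $\ell_1,\ell_2$. Let $e_1,e_2$ be the directions of these rails. Let $\mathcal N$ be the set of vortices tending to $p$, and $\eta^m$ their positions relative to the nearest lift of $p$. Each of them is straight on $\ell_1$ or $\ell_2$, or fixed at $p$.

For a pair function $f$ of two members of $\mathcal N$, let $\gamma$ be the lattice point nearest to $f(X_t)$. Passing to a subsequence, we may assume that for each relation (\ref{rel}) the condition $a\gamma+b\in\Lambda$ holds at all our times or at none. When it holds, the two vortices of $g$ have the same limit. So the components in $\mathcal N$ of the residue of $\Phi_f$ at $\gamma$ involve only members of $\mathcal N$.

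Fix such a time $t$ close to $\tau$, and work on $V_t$ near $X_t$. \emph{Any linear relation between the $\eta^m$ splits into a relation on $\ell_1$ and one on $\ell_2$.} Indeed, let $\pm\lambda$ be the eigenvalues of the saddle. Along the flow of $A$ the two parts are power series without constant term, one in $e^{\lambda s}$ and one in $e^{-\lambda s}$. Both converge near the unit circle, so both vanish.

Both rails contain a saddle, so they carry no uniform vortex. At a point of $\cS$ above $p_j$, the vector $\mu^j\ne0$ is parallel to $e_1$ and $\mu^l$ is parallel to $e_2$. By Lemma~\ref{res}, the residue of the class of $z(x^{jl})$ is tangent to $V_t$, so its $j$-th component is parallel to $e_1$.

A vortex $m$ contributes to this component only if $\eta^m=(\mathrm{Id}-T)\eta^j+T\eta^l$ for a similarity $T$. By splitting, $m$ is on $\ell_2$, $Te_1=e_1$ and $\eta^m=T\eta^l$. So either $m=l$, or $T$ is the reflection $R$ in $\ell_1$ and $m$ is a vortex $l'$ with $\eta^{l'}=-\eta^l$. The component equals $\omega_l\nu-\omega_{l'}R\nu$, the second term being absent if there is no $l'$. It is parallel to $e_1$ only if $l'$ exists and $\omega_{l'}=-\omega_l$. This applies to every straight member of $\mathcal N$ on $\ell_2$.

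Now apply Lemma~\ref{res} to the pair $(l,l')$, at a point above $p_l$. Let $\mathcal C$ be the set of $m\in\mathcal N$ with $\eta^m=c_m\eta^l$, $c_m\in\Q$. By splitting, only members of $\mathcal C$ contribute to the components of the residue in $\mathcal C$. The $m$-th component is a fixed multiple of
\[
K_0(e_2)\sum_{m'\in\mathcal C\setminus\{m\}}\frac{\omega_{m'}}{c_m-c_{m'}} .
\]
It is normal to $\ell_2$, so it vanishes. Multiplying the sums by $\omega_mc_m$ and adding, we get $\sum_{m<m'}\omega_m\omega_{m'}=0$ over $\mathcal C$. But $\mathcal C$ consists of pairs of opposite intensities and at most one fixed vortex. So this sum equals $-\frac12\sum_{c_m\ne0}\omega_m^2<0$, a contradiction.

\emph{Step 2: vortices on a common rail stay apart.} Let $j$ be straight, with direction $e$. By Step 1 and the beginning of the proof, it stays away from every vortex which is not on its rail. The function $s\mapsto e\cdot K(se)$ is analytic on $\R$ and vanishes at $0$, because $e\cdot K_0(se)=0$. Hence, if $l$ is on the same rail and close to $j$, then $e\cdot(B^j-B^l)=O(|x^{jl}|)$. The criterion of Section~\ref{sec:two} excludes their collision.

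No pair of vortices can therefore approach each other in finite time. This contradicts $h(X_0)>0$.
\end{proof}

\section{A generic single field is hypoelliptic with the drift}\label{sec:generic}

For generic $\psi$, analyticity can be dispensed with.

\begin{theorem}\label{generic}
There is a residual set $Q\subset C^\infty(\T)$ with the following property. Let $\sigma_1=\nabla^\perp\psi$ with $\psi\in Q$, and let $\sigma_2,\dots,\sigma_N$ be arbitrary smooth divergence free fields, $N=1$ being allowed. Then (\ref{SDE}) has a unique global strong solution for every $n$, all intensities and every $X_0\notin\Gamma$.
\end{theorem}

\begin{proof}
Let $Q$ be the set of $\psi$ such that, for all $n$ and all non-zero intensities, the Lie algebra generated by $A_1$ and $B$ spans $\R^{2n}$ at every $X\notin\Gamma$ with $B(X)\ne0$.

Let $\psi\in Q$. For smooth divergence free fields, $h=0$ almost everywhere \cite[Section~3.5]{FGP}. So $h=0$ on $\{B\ne0\}$ by Lemma~\ref{hypo}. On $\{\tau<\infty\}$ the solution visits $\{B\ne0\}$ at a rational time, since otherwise it would be transported by the flow of the noise. The Markov property gives $h=0$.

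For each $n$, the pairs $(\omega,X)$ in question form a countable union of compact sets. Spanning on a compact set is an open condition on $\psi$. So $Q$ is a countable intersection of open sets, and it remains to prove that it is dense.

Consider polynomials whose frequencies are exactly the non-zero points of the box $[-M,M]^2$ together with $\pm\kk_*$, where $\kk_*=(8M^2,2M)$. Require that $\psi$ be Morse, that the numbers $|\hat\psi(\kk)|$ be distinct except for $\pm\kk$, and that $\hat\psi(1,0)\hat\psi(0,1)\hat\psi(-1,-1)\notin\R$. These conditions hold for almost all coefficients. As $M$ varies, such polynomials are dense in $C^\infty(\T)$.

For every $w\ne0$, some $a_\lambda$ with $\lambda\ne0$ in (\ref{adapted}) is a single exponential. This is clear if $\kk_*\cdot w\ne\kk\cdot w$ for all $\kk$ in the box. Otherwise $w$ is orthogonal to a vector $\kk_*-\kk$, whose slope lies in $(0,1/2M)$. Then the points of the box have distinct values $\kk\cdot w$, of which at most two are shared with $\pm\kk_*$.

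It follows that there is no rail. By (\ref{phi}), where $\tilde a_\lambda$ then has constant modulus, every symmetry is affine. The condition on the moduli makes its linear part $\pm\mathrm{Id}$, and the condition on the product excludes $-\mathrm{Id}$. So it is a lattice translation, and every block is a single vortex.

Now take $N=1$ and a leaf through a point where $B\ne0$. Some vortex with $B^l\neq0$ is curved. By Proposition~\ref{P1} and Lemmas~\ref{block} and~\ref{others}, the leaf is a product of freely moving vortices and fixed ones. There is no fixed one, because by (\ref{tang}) its velocity would vanish even when a free vortex approaches it. So the leaf is open, and $\psi\in Q$.
\end{proof}

\appendix

\section{Remarks on hypoellipticity}

We recall H\"ormander's theorem \cite{H}. If smooth fields $Y_0,\dots,Y_N$ and their brackets span the tangent space at every point, then every distribution annihilated by $\sum_{k\ge1}Y_k^2+Y_0+c$, with $c$ smooth, is smooth.

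\begin{lemma}\label{hypo}
Let $V\subset\Gamma^c$ be a smooth submanifold whose tangent spaces are spanned by the Lie algebra generated by $B,A_1,\dots,A_N$. If $h=0$ almost everywhere on $V$, then $h=0$ on $V$.
\end{lemma}

\begin{proof}
Let $U$ be a relatively compact neighbourhood of $X_0$ in $V$. Solving the equation on $V$, we see that the solution stays in $V$ until its exit time $\theta$ from $U$. The measure $\mu=E\int_0^\theta e^{-t}\delta_{X_t}dt$ satisfies $(1-\mathcal L^*)\mu=0$ in $U\setminus\{X_0\}$, where $\mathcal L=B+\frac12\sum A_k^2$. So it has a density there. By the Markov property,
\[
E\Big[1_{\tau<\infty}\int_0^\theta e^{-t}1_{X_t\ne X_0}\,dt\Big]=\int_{U\setminus\{X_0\}}h\,d\mu=0 .
\]
On $\{\tau<\infty\}$ the path leaves $U$, so the inner integral is positive. Hence $h(X_0)=0$.
\end{proof}

\begin{lemma}\label{persist}
Let the fields be analytic. If an analytic function on $\Gamma^c$ vanishes on the leaf through $X_0$, then almost surely it vanishes on the leaf through $X_t$ for all $t<\tau$.
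\end{lemma}

\begin{proof}
Let $Z$ be the set where the function and all its iterated derivatives along $B,A_1,\dots,A_N$ vanish. It is closed in $\Gamma^c$. By analyticity, $X\in Z$ if and only if the function vanishes on the leaf through $X$. So a solution starting in $Z$ remains in $Z$ for a positive time. The strong Markov property at the exit time from $Z$ shows that this time is not smaller than $\tau$.
\end{proof}

\end{document}
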